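\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\see}{\mathrm{see}}
\newcommand{\ptstep}{\rightarrow_{\bullet}}
\newcommand{\gapstep}{\rightarrow_{g}}
\newcommand{\Rpt}{\mathcal{R}_{\bullet}}
\newcommand{\Rem}{\mathcal{R}_{\emptyset}}
\newcommand{\Rgap}{\mathcal{R}_{g}}
\newcommand{\prof}[1]{\langle #1\rangle}
\newcommand{\PSpace}{\textsc{PSpace}}

\title{The Logics of Subintervals\\
and Superintervals over Arbitrary Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modal logic of subintervals is decidable over dense linear orders and
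undecidable over finite and over discrete ones. Its decidability over the
class of all linear orders has been an open problem. We show that
satisfiability over this class is \PSpace-complete. The upper bound comes
from a tableau calculus with a side condition that resembles pattern-based
blocking. By blocking on pairs of patterns, we show that the logic of
superintervals is decidable over all linear orders as well.
\end{abstract}

\section{Introduction}

The interval logic of Halpern and Shoham~\cite{HS91} evaluates formulas at
intervals of a linear order. It has a modality for each of Allen's twelve
relations between distinct intervals. The full logic is undecidable, and
much work has gone into classifying its fragments. Over the class of all
linear orders, ten of the twelve fragments with a single modality are
settled. The modalities \emph{meets}, \emph{later}, \emph{begins},
\emph{ends} and their converses each give a decidable
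logic~\cite{BGMS09,GMS04}, while \emph{overlaps} and its converse each give
an undecidable one~\cite{BDGMS14}. This leaves \emph{during} and its
converse, that is, the logic $D$ of subintervals and the logic $\bar D$ of
superintervals.

The behavior of $D$ depends strongly on the underlying order. Over dense
orders it is \PSpace-complete~\cite{Sha05,BGMS10}. Marcinkowski and
Michaliszyn~\cite{MM14} proved it undecidable over finite and over discrete
orders. Over finite orders, decidability returns if the subinterval relation
is made reflexive~\cite{MPS10} or if valuations are required to be
homogeneous~\cite{BMMPS22}. The class of all linear orders is left open
in~\cite{MM14} and is still listed as open in~\cite{BMMPS22}. We know of no
later solution, either for $D$ or for $\bar D$.

We prove that, over all linear orders, satisfiability is \PSpace-complete for
$D$ (Theorem~\ref{thm:sub}) and decidable for $\bar D$
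(Theorem~\ref{thm:sup}). This completes the decidability classification of
the single-modality fragments over this class. Both results hold with and
without point intervals. They also hold for the strict and for the proper
subinterval relation, even when the two occur in the same formula. For
$\bar D$ we obtain no complexity bound.

Our reuse of witnesses resembles pattern-based blocking, due to Kaminski and
Smolka~\cite{KS09} and extended to graded hybrid logic by Kaminski, Schneider
and Smolka~\cite{KSS11}. There, a set of modal formulas, called a pattern,
has to be expanded only once. Other states with that pattern stay unexpanded
and later receive edges to the successors of the expanded state. We take
from~\cite{KSS11} the division of the argument into evidence, quasi-evidence
and completion.

Edges between intervals cannot be added, since the order determines them. We
therefore copy the witnesses themselves. We cut the order and insert a dense
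arrangement of copies of the witnesses for a pattern $P$. Every interval that
reaches into this \emph{gap} contains all the witnesses. In particular, the
intervals that connect the two sides of the gap no longer transmit
information, and the sides can be treated independently. Such an insertion is
impossible in a finite order. The difficulty is that it is not always
possible in an arbitrary order either, because a formula can force points to
be adjacent. We remove such points one at a time, and show that a gap becomes
available after at most exponentially many removals.

Some ingredients come from elsewhere. Dense arrangements of this kind are the
shuffles of L\"auchli and Leonard~\cite{LL66}. Refining an interval according
to its set of requests is familiar from the tableaux for dense
orders~\cite{BGMS10}. Compressing a row of intervals by monotonicity is used
in~\cite{BMMPS22}. Our treatment of $\bar D$ decomposes rectangles by
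induction on the distance between their extreme patterns and places shuffles
along antidiagonals, as Hirsch and Reynolds~\cite{HR18} do for the real
plane. These works do not cover orders that mix dense and discrete parts.

After fixing the language, we develop the calculus for subintervals and bound
the size of its tableaux. We then turn to superintervals, where the two sides
of a gap remain coupled and the blocking condition has to refer to two
patterns.

\section{The Logics of Subintervals and Superintervals}

An \emph{interval} of a linear order is a pair $[x,y]$ with $x\le y$. We
identify it with the set of points between $x$ and $y$. The \emph{proper} and
the \emph{strict} subinterval relation are
\begin{align*}
 [x',y']<_1[x,y] &\iff x\le x',\ y'\le y \text{ and } [x',y']\ne[x,y],\\
 [x',y']<_2[x,y] &\iff x<x' \text{ and } y'<y.
\end{align*}
Formulas are given by the grammar
\[
 \varphi ::= \top \mid p \mid \neg\varphi \mid \varphi\wedge\varphi
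 \mid \Diamond_1\varphi \mid \Diamond_2\varphi .
\]
A \emph{model} is a linear order, possibly empty, with a \emph{valuation}
that assigns an arbitrary set of variables to each interval. In the logic
$\Sub$, the formula $\Diamond_i\psi$ is true at $I$ if $\psi$ is true at some
$J<_iI$. In the logic $\Sup$, it is true at $I$ if $\psi$ is true at some $J$
with $I<_iJ$. The modality $\Diamond_2$ is Halpern and Shoham's $D$ in the
first case and $\bar D$ in the second. A formula is \emph{satisfiable} if it
is true at some interval of some model.

Many authors exclude the point intervals $[x,x]$. For $\Sub$, that variant
reduces to ours: conjoin $\Diamond_1\top$ to the formula and to the argument
of each of its diamonds. For $\Sup$, Section~\ref{sec:grids} covers both
variants.

Fix a formula $\varphi$. Let $\Sigma$ consist of $\top$ and the subformulas
of $\varphi$, and let $n=|\Sigma|$. A \emph{pattern} is a subset of $\Sigma$.
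A \emph{type} is a pattern that contains $\top$ and respects $\neg$ and
$\wedge$ on $\Sigma$. For patterns $U_1,U_2$ we define
\begin{align*}
 T(U_1,U_2)&=\{t \text{ a type}\mid \text{for all }\Diamond_i\psi\in\Sigma:\
   \Diamond_i\psi\in t\iff\psi\in U_i\},\\
 S(U_1,U_2)&=\{t\in T(U_1,U_2)\mid t\subseteq U_1\}.
\end{align*}
Every choice of truth values for the variables in $\Sigma$ determines exactly
one member of $T(U_1,U_2)$. The members of $S(U_1,U_2)$ are the types that
can be repeated without adding anything to $U_1$.

Let $E$ be a set with two relations $<_1,<_2$. A labeling $\lambda$ of $E$ by
types is \emph{evident} if for all $e\in E$,
\[
 \textstyle\lambda(e)\in
 T\bigl(\bigcup_{e'<_1e}\lambda(e'),\ \bigcup_{e'<_2e}\lambda(e')\bigr).
\]
Induction on formulas gives the usual fact.

\begin{prop}\label{prop:truth}
Let $\Diamond_i$ quantify over $<_i$-smaller elements. A labeling $\lambda$ is
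evident if and only if there is a valuation under which each $\lambda(e)$ is
the set of formulas of $\Sigma$ true at $e$.\qed
\end{prop}

\section{The Logic of Subintervals}

Throughout this section, formulas are read in $\Sub$. Truth at an interval is
then unaffected by restricting the model to a convex set that contains the
interval. It is also unaffected by reversing the order.

\subsection{Profiles}

For a convex subset $W$ of a model, let $\pat(W)$ be the set of formulas of
$\Sigma$ that are true at some interval inside $W$. Since $\top\in\Sigma$, we
have $\pat(W)=\emptyset$ only if $W$ is empty. Since $\Sigma$ is finite,
every nonempty $W$ contains an interval $J$ with $\pat(J)=\pat(W)$. We write
$W^\circ$ for $W$ without its least and greatest element, where these exist.
The sign $+$ denotes concatenation of orders.

A \emph{chain} is a sequence $L=(L_0,\dots,L_k)$ of patterns with $k\ge0$ and
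$L_0\subseteq\dots\subseteq L_k$. We write $PL$ for the sequence obtained by
putting $P$ in front of $L$. A \emph{profile} is a pair $(L,R)$ of chains
with $L_0=R_0$. This common pattern is the \emph{core} of the profile. We
abbreviate $((P),(P))$ to $\prof P$.

A \emph{window} $(A,X,B)$ is a model whose order is $A+X+B$, where
\[
 A=\{a_k<\dots<a_1\}\qquad\text{and}\qquad B=\{b_1<\dots<b_l\}
\]
are finite. Put $A_i=\{a_i,\dots,a_1\}$ and $B_j=\{b_1,\dots,b_j\}$, with
$A_0=B_0=\emptyset$. The profile $(L,R)$ of the window is given by
\[
 L_i=\pat(A_i+X)\quad(0\le i\le k),\qquad
 R_j=\pat(X+B_j)\quad(0\le j\le l).
\]
It does not depend on the valuation at intervals that begin in $A$ and end in
$B$. A profile is \emph{satisfiable} if it is the profile of a window. Thus
$\varphi$ is satisfiable if and only if $\prof P$ is satisfiable for some
pattern $P$ containing $\varphi$.

\subsection{Evidence}

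We describe how the chain $L$ changes when a point or a gap is appended to
$X$. Let $M$ and $L$ be chains of equal length with $M_0\subseteq L_0$. We
write $M\ptstep L$ if for every $i\ge1$,
\[
 L_i=M_i\cup L_{i-1}\cup t
 \quad\text{for some } t\in T(M_i\cup L_{i-1},\,M_{i-1}).
\]
We write $M\gapstep L$ if for every $i\ge1$,
\[
 \textstyle S(L_i,L_{i-1})\ne\emptyset\quad\text{and}\quad
 L_i=M_i\cup L_{i-1}\cup\bigcup S(L_i,L_{i-1}).
\]

\begin{lem}[Points]\label{lem:point}
Let $A+X+\{y\}$ be a linear order with valuations on $A+X$ and on $X+\{y\}$
that agree on $X$. Let $M_i=\pat(A_i+X)$, and let $L$ be a chain as long as
$M$ with $L_0=\pat(X+\{y\})$. Then $M\ptstep L$ if and only if the valuation
can be extended to the intervals $[a_i,y]$ so that $L_i=\pat(A_i+X+\{y\})$
for all $i$.
\end{lem}

\begin{proof}
The proper subintervals of $[a_i,y]$ are the intervals inside $A_i+X$ or
inside $A_{i-1}+X+\{y\}$. The strict ones are those inside $A_{i-1}+X$.
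Suppose $L_{i-1}=\pat(A_{i-1}+X+\{y\})$. Then the types that $[a_i,y]$ can be
given are exactly the members $t$ of $T(M_i\cup L_{i-1},M_{i-1})$, and the
resulting pattern of $[a_i,y]$ is $M_i\cup L_{i-1}\cup t$. Both directions
follow by induction on $i$.
\end{proof}

\begin{lem}[Gaps]\label{lem:gap}
Let $(L,R)$ be a profile with core $P$. Suppose that $S(P,P)\ne\emptyset$ and
\[
 \textstyle P=Q_1\cup\dots\cup Q_r\cup\bigcup S(P,P),
\]
where $r\ge1$ and each $Q_j$ is the pattern of a nonempty model. Suppose that
$M\gapstep L$ and $N\gapstep R$, and that $(M,(M_0))$ and $((N_0),N)$ are
satisfiable. Then $(L,R)$ is satisfiable.
\end{lem}

\begin{proof}
Take disjoint windows $(A,X',\emptyset)$ and $(\emptyset,X'',B)$ for the two
profiles. Color the rationals by natural numbers so that every color is
dense. For each nonempty finite set from which we choose below, fix a
surjection from $\mathbb N$ onto it. A rational \emph{selects} the image of
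its color. Every element of the set is then selected by a dense set of
rationals.

Fix one model for each $Q_j$. Let $G_q$ be a copy of the one selected by
$q\in\mathbb Q$, and let $G$ be the ordered sum of the $G_q$. Put
$X=X'+G+X''$. We label the intervals inside $A+X$ and inside $X+B$ as
follows.
\begin{enumerate}
\item[(a)] An interval inside $A+X'$, inside $X''+B$ or inside a single $G_q$
 keeps its type.
\item[(b)] Any other interval inside $X$ gets a type from $S(P,P)$. If its
 left end is in $G_q$, this is the type selected by $q$.
\item[(c)] An interval $[a_i,z]$ with $z\in G+X''$ gets a type from
 $S(L_i,L_{i-1})$. If $z\in G_q$, this is the type selected by $q$. The
 intervals $[z,b_j]$ with $z\in X'+G$ are treated symmetrically.
\end{enumerate}
We check that the labeling is evident. Intervals of kind (a) have only
subintervals of kind (a), and need no attention.

All labels inside $X$ are subsets of $P$. If $O$ is a nonempty open interval
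of $\mathbb Q$, the labels inside $\sum_{q\in O}G_q$ have union $P$, because
all the fixed models and all the types of $S(P,P)$ occur there. An interval
of kind (b) strictly contains such a sum. So the labels of its proper
subintervals have union $P$, and so have those of its strict subintervals.
This is what its label requires.

Next, let $O$ be a nonempty initial segment of $\mathbb Q$ without a greatest
element, and let $W$ be an initial segment of $X$ that contains
$X'+\sum_{q\in O}G_q$. We claim that the labels inside $A_i+W$ have union
$L_i$. For $i=0$ this was just shown. For $i\ge1$, an interval inside $A_i+W$
lies inside $A_{i-1}+W$, or lies inside $A_i+X'$, or is an interval $[a_i,z]$
of kind (c). These three classes contribute $L_{i-1}$, $M_i$ and
$\bigcup S(L_i,L_{i-1})$. The claim follows from $M\gapstep L$.

Now consider $[a_i,z]$ of kind (c). The claim applies to
$W=\{w\in X\mid w<z\}$ and to $W=X$. The proper subintervals of $[a_i,z]$
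include the intervals inside $A_i+W$ for the first choice and lie inside
$A_i+X$. Hence their labels have union $L_i$. In the same way, the labels of
the strict subintervals have union $L_{i-1}$. This is what the label of
$[a_i,z]$ requires. The intervals $[z,b_j]$ are symmetric.

So the labeling is evident. Extend its valuation arbitrarily to the intervals
from $A$ to $B$. By Proposition~\ref{prop:truth} and the claim for $W=X$, the
window $(A,X,B)$ has profile $(L,R)$.
\end{proof}

\subsection{Tableau Rules}

The rules are shown in Fig.~\ref{fig:rules}. A \emph{tableau} is a finite
tree of profiles in which every leaf is $\prof\emptyset$ and every inner node
forms a rule instance together with its children. A tableau is evidence
\emph{for} satisfiability, and the two children of $\Rgap$ are read
conjunctively. The core of a child is always a subset of the core of its
parent.

\begin{figure}[ht]
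\[
 \Rpt\ \ \frac{(L,\,R)}{(M,\,M_0R)}\ \ M\ptstep L
 \qquad\qquad
 \Rem\ \ \frac{(\emptyset L,\,R)}{(M,\,R)}\ \
 M\ptstep L,\ \ M_0=\emptyset,\ \ L_0\in T(\emptyset,\emptyset)
\]
\[
 \Rgap\ \ \frac{(L,\,R)}{(M,\,(M_0))\qquad((N_0),\,N)}\ \
 M\gapstep L,\ \ N\gapstep R,\ \ L_0\text{ expanded}
\]
\caption{The tableau rules. The mirror images of $\Rpt$ and $\Rem$, in which
the two chains exchange roles, are rules as well.}\label{fig:rules}
\end{figure}

The side condition of $\Rgap$ is the blocking condition. A pattern $P$ is
\emph{expanded} if $S(P,P)\ne\emptyset$ and there are nonempty patterns
$Q_1,\dots,Q_r$ with $1\le r\le n$ such that
\begin{enumerate}
\item $P=Q_1\cup\dots\cup Q_r\cup\bigcup S(P,P)$, and
\item each $\prof{Q_j}$ is the root of a tableau in which $\Rgap$ is applied
 only to cores that are proper subsets of $P$.
\end{enumerate}
This is a definition by recursion on $|P|$. It mentions neither the chains
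nor the position of the node. One expansion of $P$ therefore serves every
node with core $P$, in every tableau.

\begin{exa}
Let $\chi=p\wedge\neg\Diamond_2p$ and
$\varphi=\Diamond_2p\wedge\neg\Diamond_2\chi$. This formula has no finite
model. Consider the types
\[
 Q=\{\top,\neg\Diamond_2p,\neg\Diamond_2\chi\},\qquad
 t=\{\top,p,\Diamond_2p,\neg\Diamond_2\chi,\varphi\},
\]
and let $P=Q\cup t$. Then $Q\in T(\emptyset,\emptyset)$ and $t\in S(P,P)$.
The rule $\Rpt$ takes $\prof Q$ to $((\emptyset),(\emptyset,Q))$, and the
mirror image of $\Rem$ takes this to $\prof\emptyset$. So $P$ is expanded,
and $\Rgap$ takes $\prof P$ to two leaves. The model of
Lemma~\ref{lem:gap} is the order of the rationals, with $p$ false at all
point intervals.
\end{exa}

\begin{thm}[Model Existence]\label{thm:model}
The root of every tableau is satisfiable.
\end{thm}

\begin{proof}
We use induction first on the largest size of a core to which $\Rgap$ is
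applied, and second on the number of nodes. The profile $\prof\emptyset$
belongs to the empty window. Otherwise the children of the root are
satisfiable, and we distinguish cases by the rule at the root.
\begin{itemize}
\item $\Rpt$. Take a window $(A,X,\{y\}+B)$ for the child. It has
 $\pat(X+\{y\})=R_0=L_0$. Redefine the valuation at the intervals $[a_i,y]$
 by Lemma~\ref{lem:point}. Then $(A,X+\{y\},B)$ has profile $(L,R)$.
\item $\Rem$. Take a window $(A,\emptyset,B)$ for the child. Insert a point
 $y$ between $A$ and $B$, give $[y,y]$ the type $L_0$, and apply
 Lemma~\ref{lem:point} with $X=\emptyset$. Then $(A+\{y\},\emptyset,B)$ has
 profile $(\emptyset L,R)$, whatever valuation the other new intervals get.
\item $\Rgap$. The core is expanded. By the first induction hypothesis, the
 patterns $Q_j$ of its expansion are patterns of models, and these models are
 nonempty. Lemma~\ref{lem:gap} applies.\qedhere
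\end{itemize}
\end{proof}

\subsection{Control}

We now use a window to choose rule applications. Progress is measured by the
\emph{weight}
\[
 w(L,R)=5^{|L_0|+1}+\sum_{i\ge1}5^{|L_i|}+\sum_{j\ge1}5^{|R_j|}.
\]
Call a pattern $P$ \emph{flat} if $P=\pat(X)=\pat(X^\circ)$ for some nonempty
model $X$. A \emph{pretableau} is defined like a tableau, except that $\Rgap$
requires the core to be flat instead of expanded.

\begin{lem}\label{lem:control}
Every satisfiable profile $(L,R)$ is the root of a pretableau with at most
$w(L,R)$ nodes.
\end{lem}

\begin{proof}
We use induction on the weight. Let $(A,X,B)$ be a window for the profile,
and put $w=w(L,R)$, $P=L_0$ and $m=|P|$. Every profile to which we apply the
induction hypothesis comes with a window, and so is satisfiable. By
Lemma~\ref{lem:point}, moving the greatest element of $X$ into $B$ is an
instance of $\Rpt$. Moving the least element into $A$ is an instance of its
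mirror image.

\smallskip\noindent\emph{Case 1: $X$ is empty.} If $A$ and $B$ are empty too,
the profile is a leaf. Otherwise we may assume that $A$ is nonempty. Deleting
$a_1$ is an instance of $\Rem$, by Lemma~\ref{lem:point}. It removes one
summand of the weight and increases no other.

\smallskip\noindent\emph{Case 2: $\pat(X^\circ)\ne P$.} At most two
applications of $\Rpt$ or its mirror image lead to a window with middle part
$X^\circ$. The summand of the core drops from $5^{m+1}$ to at most $5^m$. At
most two summands of size at most $5^m$ are added, and no other summand
grows. The new weight is at most $w-2\cdot5^m$, which pays for two nodes.

\smallskip
In the remaining cases $X$ is nonempty and $P$ is flat, so $m\ge1$. Call
$y\in X$ \emph{full} if
\[
 \pat(A_i+\{z\in X\mid z\le y\})=L_i\qquad\text{for all }i=0,\dots,k.
\]
Full points exist, since only finitely many witnesses have to be collected.
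They form a final segment of $X$. Let $F$ be the set of the other points of
$X$. Then $\pat(A_i+F)\ne L_i$ for some $i\ge0$. Indeed, if $F$ is empty this
holds for $i=0$. If $F$ is nonempty and equality held for all $i$, some point
of $F$ would be full.

Let $Y$ consist of the least full point if there is one, and be empty
otherwise. We claim that the window $(A,F,Y)$ has weight at most
\begin{equation}\label{eq:weight}
 2\cdot5^m+\sum_{i\ge1}5^{|L_i|}.
\end{equation}
The set $Y$ contributes at most $5^m$. If $\pat(F)\ne P$, the core also
contributes at most $5^m$. If $\pat(F)=P$, the core contributes $5\cdot5^m$.
But then $P\subseteq\pat(A_i+F)\subsetneq L_i$ for some $i\ge1$, and the
summand for this $i$ drops by at least $4\cdot5^m$. This proves the claim.

Call a point \emph{steady} if it lies strictly above a full point. The points
of $X$ that are not steady form the set $F+Y$. The mirror images of these
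notions are defined with $B$ and $R$.

\smallskip\noindent\emph{Case 3: there is no steady point, or none in the
mirrored sense.} By symmetry, assume the former. Then $X=F+Y$, and $Y$ is a
single point. The rule $\Rpt$ leads to the window $(A,F,Y+B)$. By
\eqref{eq:weight}, its weight is at most $w-3\cdot5^m$.

\smallskip\noindent\emph{Case 4: there are steady points in both senses.} Put
$M_i=\pat(A_i+F+Y)$. We show $M\gapstep L$. Let $y$ be steady, let $y_0<y$ be
full, and let $i\ge1$. The proper subintervals of $[a_i,y]$ include all
intervals inside $[a_i,y_0]$ and lie inside $A_i+X$. So the formulas true at
them form $L_i$. The strict subintervals include all intervals inside
$A_{i-1}+\{z\in X\mid z\le y_0\}$ and lie inside $A_{i-1}+X$. So the formulas
true at them form $L_{i-1}$. Hence the type of $[a_i,y]$ is in
$S(L_i,L_{i-1})$. Every interval inside $A_i+X$ is of this form, or lies
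inside $A_i+F+Y$, or lies inside $A_{i-1}+X$. Thus $M\gapstep L$.

The mirrored argument gives a chain $N$ with $N\gapstep R$. We apply $\Rgap$.
The windows of the two children may overlap in $X$. This does no harm, since
each child only needs some window of its own. The left child is the profile
of $(A,F+Y,\emptyset)$, and at most one application of $\Rpt$ leads from it
to the profile of $(A,F,Y)$. We treat the right child symmetrically. By
\eqref{eq:weight}, the two resulting profiles have total weight at most
$w-5^m$. We have used at most three nodes, and $3\le5^m$.
\end{proof}

\subsection{Termination}

Put $\nu=5^{n+1}$. It remains to replace flat patterns by expanded ones.

\begin{lem}\label{lem:flat}
Every flat pattern is expanded. The tableaux for its expansion can be chosen
with at most $\nu$ nodes and with $\Rgap$ applied only to flat cores.
\end{lem}

\begin{proof}
We use induction on $|P|$. Let $P=\pat(X)=\pat(X^\circ)$ with $X$ nonempty.
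Choose an interval inside $X^\circ$ with pattern $P$. It is a strict
subinterval of some interval of $X$, and the type of the latter is in
$S(P,P)$.

For each $\psi\in P$, choose an interval $J$ of $X$ at which $\psi$ is true,
taking a point interval for $\psi=\top$. If $\pat(J^\circ)=P$, the type of
$J$ is in $S(P,P)$ and contains $\psi$. Otherwise we take $Q=\pat(J)$ as one
of the $Q_j$. This happens at least once, namely for $\top$. At most two rule
applications lead from $\prof Q$ to a profile whose core is
$\pat(J^\circ)\subsetneq P$ and whose weight is at most $3\cdot5^n$. By
Lemma~\ref{lem:control}, $\prof Q$ has a pretableau with at most
$2+3\cdot5^n\le\nu$ nodes, in which $\Rgap$ is applied only to flat proper
subsets of $P$. These are expanded by the induction hypothesis.
\end{proof}

\begin{thm}\label{thm:sub}
Satisfiability for $\Sub$ over the class of all linear orders is
\PSpace-complete. Hardness holds for each of the two modalities alone, with
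or without point intervals.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:model} and Lemmas~\ref{lem:control} and~\ref{lem:flat},
$\varphi$ is satisfiable if and only if $\prof P$ has a tableau for some $P$
containing $\varphi$. Moreover, this tableau and all tableaux used
recursively for expansions can be taken with at most $\nu$ nodes each. We
search for them nondeterministically in polynomial space.

A rule lengthens a chain by at most one, so all chains have length at most
$\nu$. A chain has at most $n+1$ distinct members. We store these with their
multiplicities in binary. In $M\ptstep L$ and $M\gapstep L$, the condition at
index $i$ depends only on $(M_{i-1},M_i,L_{i-1},L_i)$. This quadruple changes
at most $4n$ times, at positions that can be computed from the stored
multiplicities. For each quadruple, the condition is verified by guessing at
most $n$ types.

We traverse a tableau depth first, count its nodes, and reject if there are
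more than $\nu$. At an application of $\Rgap$ we guess which child has the
smaller subtree, put the other child on a stack, and visit the smaller one
first. With correct guesses the stack holds at most $\log_2\nu$ profiles, and
we reject if it grows beyond that. To check that a core $P$ is expanded, we
guess the $Q_j$ and at most $n$ types from $S(P,P)$. We then call the same
procedure on each $\prof{Q_j}$ in turn, allowing $\Rgap$ only for proper
subsets of $P$. The calls nest to depth at most $n+1$. Savitch's
theorem~\cite{Sav70} gives membership in \PSpace.

For hardness we adapt Ladner's reduction~\cite{Lad77}. Let $\Diamond$ be
either modality and $\Box$ its dual. Given a quantified Boolean formula
$\mathsf Q_1p_1\dots\mathsf Q_mp_m\,\theta$, put $\alpha_m=\theta$ and
\begin{align*}
 \alpha_{i-1}={}&\bigl(\Diamond(q_i\wedge p_i)\circ_i
   \Diamond(q_i\wedge\neg p_i)\bigr)\\
 &\wedge\Box\bigl(q_i\to(p_i\to\Box p_i)\wedge(\neg p_i\to\Box\neg p_i)
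   \wedge\alpha_i\bigr),
\end{align*}
where $\circ_i$ is $\wedge$ if $\mathsf Q_i=\forall$ and $\vee$ otherwise.
Both subinterval relations are transitive, so a value of $p_i$ chosen at a
$q_i$-interval persists below it. Hence a model of $\alpha_0$ yields a
winning strategy for the existential player.

Conversely, represent the tree of a winning strategy by non-point intervals,
so that children are pairwise disjoint strict subintervals of their parent.
Make $q_i$ true exactly at the nodes of depth $i$. Make $p_i$ true exactly at
the intervals contained in a node of depth $i$ that sets $p_i$ to true. Then
$\alpha_0$ is true at the root.
\end{proof}

\section{The Logic of Superintervals}

Any two intervals have a common superinterval. In $\Sup$ we therefore cannot
build the two sides of a gap separately, as we did in Lemma~\ref{lem:gap}.
We keep the whole two-dimensional picture instead, and block the places where
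one pattern gives way to a larger one.

\subsection{Grids}\label{sec:grids}

Let $X$ and $Y$ be nonempty linear orders of \emph{rows} and \emph{columns}.
The elements of $X\times Y$ are called \emph{entries} and are ordered
componentwise by $\le$. We write $e'<_1e$ if $e'\le e$ and $e'\ne e$, and
$e'<_2e$ if $e'$ is smaller in both components. Given a pattern $K$ and a
labeling $\lambda$ of the entries by types, put
\[
 \textstyle P_i(e)=K\cup\bigcup_{e'<_ie}\lambda(e')\quad(i=1,2),\qquad
 P_0(e)=P_1(e)\cup\lambda(e).
\]
We have a \emph{grid with base $K$} if $\lambda(e)\in T(P_1(e),P_2(e))$ for
all $e$.

\begin{prop}\label{prop:grid}
The formula $\varphi$ is satisfiable in $\Sup$, with or without point
intervals, if and only if it belongs to the label of an entry of a grid with
empty base.
\end{prop}

\begin{proof}
The intervals containing $[a,b]$ form the product of $\{x\mid x\le a\}$ with
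the reverse of $\{y\mid y\ge b\}$. In this product, smaller entries are
larger intervals. Conversely, given an entry of a grid, delete all rows and
columns above it, and form the order consisting of the rows followed by the
reversed columns. The entry becomes a non-point interval, and the remaining
entries become the intervals that contain it. Now apply
Proposition~\ref{prop:truth}.
\end{proof}

The \emph{triple} of an entry $e$ is $(P_0(e),P_1(e),P_2(e))$. Under
componentwise inclusion it is monotone in $e$. We write $\bar P$ for
$(P,P,P)$ and call such triples \emph{flat}. If two entries $e'<_2e$ have the
same triple, it is flat, because $P_0(e')\subseteq P_2(e)$. An entry with
triple $\bar P$ has its label in $S(P,P)$.

\subsection{Quasi-evidence}

A \emph{diagram} consists of a base $K$, finite linear orders of rows and
columns, and a labeling of its \emph{cells}, which are the pairs of a row and
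a column. Each row and column is \emph{hard} or \emph{soft}. A soft line
stands for infinitely many lines. A cell is hard if both its lines are. Each
cell $C$ is of one of two kinds.
\begin{itemize}
\item A \emph{plain} cell carries a nonempty set of types, which is a
 singleton if the cell is hard. Its \emph{content} $\con(C)$ is the union of
 these types.
\item A \emph{blocked} cell has two soft lines. It carries a pair $(P,Q)$ of
 patterns with $P\subsetneq Q$ such that $S(P,P)$ and $S(Q,Q)$ are nonempty.
 Its content is $Q$.
\end{itemize}
For lines $u,v$ we write $u\sqsubset v$ if $u<v$, or if $u=v$ is soft. Cells
are ordered componentwise by $\le$. We write $C'<_1C$ if $C'\le C$ and
$\sqsubset$ holds in at least one component, and $C'<_2C$ if it holds in
both. These relations are closed under composition with $\le$ on either side.
Put $\see_i(C)=K\cup\bigcup_{C'<_iC}\con(C')$. The diagram is
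\emph{quasi-evident} if the following conditions hold.
\begin{enumerate}
\item[(E1)] Every type of a plain cell $C$ is in $T(\see_1(C),\see_2(C))$.
\item[(E2)] If $C$ is blocked with $(P,Q)$, then
 $P=K\cup\bigcup S(P,P)\cup\bigcup\{\con(C')\mid C'\le C,\ C'\ne C\}$.
\end{enumerate}

Let $\mathcal D$ be a finite set of quasi-evident diagrams. A pair $(P,Q)$ is
\emph{expanded in $\mathcal D$} if for every $\psi\in Q\setminus P$ there is a
diagram in $\mathcal D$ that has base $P$, has all contents included in $Q$,
and has a hard cell whose content contains $\psi$. A \emph{certificate} is
such a set $\mathcal D$ with two properties. First, the pair of every blocked
cell of every diagram is expanded in $\mathcal D$. Second, some diagram has
empty base and a hard cell whose content contains $\varphi$. The expansion of
a pair may use that pair again.

\begin{thm}[Evidence Completion]\label{thm:completion}
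If there is a certificate, then $\varphi$ is satisfiable in $\Sup$.
\end{thm}

\begin{proof}
We start with the diagram that has empty base and contains $\varphi$, and
refine it by two operations. Both preserve quasi-evidence and leave existing
hard cells unchanged. Both produce only blocked pairs that are expanded in
$\mathcal D$. Whenever an operation assigns a set of types to a hard cell, we
are free to choose one member of the set as its type.

\smallskip\noindent\emph{Splitting.} Replace a soft row by a finite sequence
of rows, the lowest of which is soft. Copy each plain cell of the row into
all the new rows. Keep each blocked cell $(P,Q)$ in the lowest new row, and
make its higher copies plain with $S(Q,Q)$. Columns are split in the same
way.

No copy has more content than its original, and the lowest copy has the same
content. If a copy of $C'$ is $<_i$ a copy of $C$, then $C'<_iC$. If
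$C'<_iC$, then the lowest copy of $C'$ is $<_i$ every copy of $C$. So each
copy of $C$ has the same sets $\see_i$ as $C$. For a blocked cell these sets
equal $Q$, by (E2). This gives (E1). The cells below the lowest copy of a
blocked cell $C$ are copies of the other cells below $C$, and they include
the lowest such copies. This gives (E2).

\smallskip\noindent\emph{Unblocking.} Let $C=(u,v)$ be blocked with $(P,Q)$,
and let $\Delta\in\mathcal D$ have base $P$ and contents included in $Q$.
Split $u$ into a soft row $u_0$, the rows of $\Delta$ and a soft row $u_1$,
in this order. Split $v$ likewise into $v_0$, the columns of $\Delta$ and
$v_1$. Then relabel the copies of $C$ as follows.
\[
 \begin{array}{c|ccc}
  u_1 & \text{blocked }(P,Q) & S(Q,Q) & S(Q,Q)\\
  \text{rows of }\Delta & S(P,P) & \Delta & S(Q,Q)\\
  u_0 & S(P,P) & S(P,P) & \text{blocked }(P,Q)\\ \hline
  & v_0 & \text{columns of }\Delta & v_1
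 \end{array}
\]
Call this array the \emph{patch}. All its contents are included in $Q$. A
cell outside the patch that lies above some cell of the patch is $<_2$-above
one of the two displayed blocked cells. So the patch contributes $Q$ to it,
as it did before relabeling, and its condition still holds.

By (E2) for $C$, the outside cells that lie below cells of the patch have
contents included in $P$. Also by (E2), the cells below or equal to
$(u_0,v_0)$ have total content exactly $P$. These cells are $<_2$ every cell
of the patch. Hence the cells labeled $S(P,P)$ have $\see_1=\see_2=P$, and
the two displayed blocked cells satisfy (E2). The cells of $\Delta$ receive
exactly its base $P$ from outside $\Delta$, so their conditions hold. The
cells labeled $S(Q,Q)$ have $\see_1=\see_2=Q$. Thus the new diagram is
quasi-evident.

\smallskip
Now let $C$ be a hard cell whose type contains $\Diamond_i\psi$. By (E1),
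there is a cell $C'<_iC$ with $\psi\in\con(C')$. Choose a $\le$-minimal one.
We refine the diagram so that $\psi$ occurs in a hard cell that replaces part
of $C'$. That cell is then $<_iC$.
\begin{itemize}
\item If $C'$ is plain, split each of its soft lines into a soft line
 followed by a hard one, and choose a type containing $\psi$.
\item If $C'$ is blocked with $(P,Q)$ and $\psi\notin P$, unblock it with the
 diagram that $\mathcal D$ provides for $\psi$.
\item If $C'$ is blocked with $(P,Q)$ and $\psi\in P$, then
 $\psi\in\bigcup S(P,P)$ by minimality and (E2). Unblock $C'$ with any
 suitable diagram. One exists because $P\ne Q$. Then apply the first case to
 $(u_0,v_0)$.
\end{itemize}
Treat all pairs of a hard cell and a diamond in a fair order. In the limit,
consider the hard rows and columns. Every diamond in a label has a witness
among them. Conversely, if $\psi$ is in the label of $e'<_ie$ and
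$\Diamond_i\psi\in\Sigma$, then (E1) puts $\Diamond_i\psi$ into the label of
$e$. So they form a grid with empty base, and
Proposition~\ref{prop:grid} applies.
\end{proof}

\subsection{Control}

We now extract diagrams from grids. Call a pair $(P,Q)$ with $P\subsetneq Q$
\emph{realized} if there is a grid with base $P$ in which the union of $P$
and all labels is $Q$.

Fix a grid. A \emph{rectangle} is the product of a nonempty convex set of
rows and a nonempty convex set of columns. Any two of its entries have an
upper and a lower bound in it, so it has a least and a greatest triple. A
rectangle is a \emph{constant tile} if these coincide. It is a \emph{blocked
tile} with pair $(P,Q)$ if
\begin{enumerate}
\item its least and greatest triples are $\bar P$ and $\bar Q$, and $(P,Q)$
 is realized;
\item each of its rows and columns contains an entry with triple $\bar Q$;
\item an entry with triple $\bar P$ remains after deleting any finite initial
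 segments of its rows and of its columns.
\end{enumerate}
By the third condition, a blocked tile has infinitely many rows and columns.
If it has a lowest row or column, deleting that line leaves a blocked tile
with the same pair.

\begin{lem}\label{lem:tiles}
Every rectangle is a disjoint union of finitely many tiles.
\end{lem}

\begin{proof}
A rectangle with a single row or column is a finite union of constant tiles,
by monotonicity. In general, let $\pi^-$ and $\pi^+$ be the least and
greatest triple of the rectangle $\Omega$. We use induction on the difference
of their total sizes, and may assume $\pi^-\ne\pi^+$. The induction
hypothesis covers every subrectangle that omits $\pi^-$ or $\pi^+$.

If $\pi^+$ is not flat, no entry with this triple has an entry of $\Omega$
that is $<_2$-above it. All such entries therefore lie in a highest row or a
highest column of $\Omega$. We split off these lines and are done. So let
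$\pi^+=\bar Q$.

Let $\Omega^+$ be the rectangle formed by the rows and the columns of
$\Omega$ that contain $\pi^+$. Define $\Omega^-$ from $\pi^-$ in the same
way. The complement of $\Omega^+$ in $\Omega$ consists of at most two
rectangles that omit $\pi^+$. The complement of $\Omega^-$ consists of at
most two that omit $\pi^-$. We are done if $\Omega^-$ omits $\pi^+$. We are
also done if $\Omega^+$ omits $\pi^-$ after finitely many of its lowest rows
and columns are split off. Suppose neither holds. We show that $\Omega^+$ is
a blocked tile.

The second and third conditions hold by construction. Delete the lowest row
and the lowest column of $\Omega^+$, where they exist. A remaining entry with
triple $\pi^-$ is $<_2$-above an entry of $\Omega^+$, which has the same
triple. So $\pi^-=\bar P$ for some $P\subsetneq Q$.

It remains to realize $(P,Q)$. Let $e\in\Omega^-$, and let $e'\le e$ be
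outside $\Omega^-$. Then the row or the column of $e'$ is below all those of
$\Omega^-$. Hence $e'$ is below an entry with triple $\bar P$ in the column
or the row of $e$, and so $\lambda(e')\subseteq P$. Also
$K\subseteq P\subseteq P_2(e)$. Therefore $\Omega^-$, with its labels, is a
grid with base $P$ and has the same triples as before. Its greatest triple is
$\bar Q$, so it realizes $(P,Q)$.
\end{proof}

\subsection{Termination}

A \emph{cut} of the rows or of the columns is an initial segment. The sides
of finitely many tiles determine finitely many cuts. These divide the rows
and the columns into \emph{segments}. We want to put a blocked cell into the
lowest corner of each blocked tile, and for this the corner must be soft in
both directions.

\begin{lem}\label{lem:peel}
Every finite partition of a grid into tiles can be refined to one in which
the lowest row segment and the lowest column segment of each blocked tile are
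infinite.
\end{lem}

\begin{proof}
If the lowest column segment of a blocked tile is finite, remove the lowest
column from the tile and divide that column into maximal constant tiles. Do
the same for rows. We show that this process stops.

Suppose it does not. The number of blocked tiles never changes. By symmetry,
we may assume that one of them loses infinitely many columns
$y_0<y_1<\cdots$. Each of these is the immediate successor of the one before.

The cuts of the columns are of three kinds. The first kind is present at the
start. The second kind is made by removing a column, and only subdivides a
segment that is already finite. The third kind is made by dividing a removed
row. By induction on the steps, every cut of the second kind is followed at
finite distance by a cut of the first or third kind. Each $y_k$ lies in a
finite segment when it is removed, so it too is followed at finite distance
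by such a cut. Hence infinitely many cuts of the third kind separate members
of the sequence $(y_k)$.

A cut of the third kind has the form $\{y\mid\psi\notin P_i(x,y)\}$, where
$x$ is a removed row. The rows removed from one tile form an increasing
sequence. For fixed $\psi$ and $i$, the cut can only shrink along that
sequence. So the cuts of the third kind belong to finitely many nonincreasing
sequences. Each of these takes only finitely many values that separate
members of the increasing sequence $(y_k)$. This is a contradiction.
\end{proof}

\begin{lem}[Quasi-evidence]\label{lem:quasi}
Let $e_0$ be an entry of a grid with base $K$. There is a quasi-evident
diagram with base $K$ in which all contents are included in $P_0(e_0)$, some
hard cell has the type $\lambda(e_0)$, and all blocked pairs are realized.
\end{lem}

\begin{proof}
Restrict the grid to the entries $e\le e_0$. By Lemmas~\ref{lem:tiles}
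and~\ref{lem:peel}, partition it into tiles, one of which is $\{e_0\}$, so
that blocked tiles have infinite lowest segments. Divide all finite segments
into singletons. The segments are the lines of the diagram. Singletons are
hard and infinite segments are soft. Each cell is now a set of entries that
lies in one tile.

A cell in a constant tile is plain and carries the labels of its entries. In
a blocked tile with pair $(P,Q)$, the lowest cell is blocked with $(P,Q)$.
The other cells of that tile are plain and carry $S(Q,Q)$, or one member of
this set if they are hard. Only (E1) and (E2) remain to be checked. We use
three observations.
\begin{enumerate}
\item[(i)] If $e\in C$, then $\lambda(e)\subseteq\con(C')$ for some
 $C'\le C$. Take $C'=C$ in a constant tile, and take the lowest cell in a
 blocked tile.
\item[(ii)] Let $C'\le C$ with $C'$ in a constant tile. Then
 $\con(C')\subseteq P_0(e')$ for all $e'\in C'$, and hence
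 $\con(C')\subseteq P_0(e)$ for all $e\in C$. If $C'<_iC$, there are entries
 $e'\in C'$ and $e\in C$ with $e'<_ie$, and $\con(C')\subseteq P_i(e)$ for
 this $e$.
\item[(iii)] Let $C'\le C$ with $C'$ in a blocked tile with pair $(P,Q)$ and
 $C$ outside that tile. Then $C$ lies beyond all rows or beyond all columns
 of the tile. Every row and column of the tile contains the triple $\bar Q$.
 So each $e\in C$ is above an entry with this triple, and
 $\con(C')\subseteq Q\subseteq P_2(e)$.
\end{enumerate}

Let $C$ lie in a constant tile, and let $e\in C$. Since the triple is
constant on $C$, (ii) and (iii) give $\see_i(C)\subseteq P_i(e)$. If
$e'<_ie$, then the cell of $e'$ is $<_iC$, so (i) gives the reverse
inclusion. Hence (E1) holds for $C$.

Let $C$ be a plain cell of a blocked tile with pair $(P,Q)$. The lowest cell
of the tile is $<_2C$ and has content $Q$. The base is included in $Q$. So is
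the content of every cell below $C$, by (ii) and (iii) for cells outside the
tile and by definition for cells inside it. Hence
$\see_1(C)=\see_2(C)=Q$, and (E1) holds for $C$.

Finally, let $C$ be the lowest cell of that tile. It contains an entry $e$
with triple $\bar P$. By (ii) and (iii), the right-hand side of (E2) is
included in $P$. Conversely, a formula in $P\setminus K$ belongs to
$\lambda(e')$ for some $e'\le e$. If $e'\in C$, then $e'$ also has triple
$\bar P$, so $\lambda(e')\in S(P,P)$. Otherwise (i) provides a cell below $C$
and different from it whose content contains the formula.
\end{proof}

\begin{thm}\label{thm:sup}
Satisfiability for $\Sup$ over the class of all linear orders is decidable.
\end{thm}

\begin{proof}
Let $\varphi$ be satisfiable. Proposition~\ref{prop:grid} and
Lemma~\ref{lem:quasi} give a quasi-evident diagram with empty base and with
$\varphi$ in a hard cell. For every realized pair $(P,Q)$ and every
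$\psi\in Q\setminus P$, apply Lemma~\ref{lem:quasi} to an entry containing
$\psi$ in a grid that realizes the pair. There are finitely many such choices
of $P$, $Q$ and $\psi$. All blocked pairs in the resulting diagrams are
realized, so these diagrams and the first one form a certificate.

By Theorem~\ref{thm:completion}, satisfiability is thus equivalent to the
existence of a certificate. Certificates are finite and can be recognized
effectively, so the satisfiable formulas are recursively enumerable. The
unsatisfiable formulas are recursively enumerable as well, by the standard
translation into first-order logic with binary predicates and the axioms of
linear order. Running both enumerations decides the problem.
\end{proof}

\section{Conclusion}

Over the class of all linear orders, the logic of subintervals is
\PSpace-complete and the logic of superintervals is decidable. In both proofs
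a pattern, or a pair of patterns, is expanded once, and copies of that
expansion supply the witnesses wherever it occurs. For subintervals, this
shows that the undecidability over finite and discrete orders~\cite{MM14}
depends on restricting the class of orders. Once arbitrary orders are
admitted, every satisfiable formula has a model assembled from dense gaps and
a tableau of exponential size.

The complexity of the logic of superintervals remains open.
Lemma~\ref{lem:peel} gives no bound on the number of hard lines, and our
decision procedure relies on two enumerations. A quantitative version of that
lemma, with long finite segments treated as soft, would be the natural next
step.

\end{document}
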